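\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\cT{{\mathcal T}}
\def\kras{\mathbf{K}}
\def\ads{{\mathbb H}_\K}
\newcommand{\sg}[1]{\langle #1\rangle}

\title{The hyperring extensions of the Krasner hyperfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Consani proved that a commutative hyperring extension of the Krasner hyperfield $\kras$, without zero divisors and of dimension $>3$, is the quotient $A/k^\times$ of an algebra by its non-zero scalars. We classify the extensions of $\kras$ with none of these three hypotheses. In dimension $>3$, and for Desarguesian planes, every extension is such a quotient, with exactly two exceptions for each non-commutative skew field and each dimension. One of the two is commutative, and neither is a quotient of any ring. The extensions of dimension $3$ correspond to translation planes, to planar near-fields, and to five types of planes with an abelian group of collineations. In particular we obtain a complete list of the finite non-commutative extensions of $\kras$.
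\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the structure of the hyperrings which contain the Krasner hyperfield $\kras=\{0,1\}$, where $1+1=\{0,1\}$. These objects entered arithmetic when A.~Connes and C.~Consani \cite{CC} found that the ad\`ele class space $\ads=\A_\K/\K^\times$ of a global field is one of them. More generally, every algebra $A$ over a field $k\neq\F_2$ gives an extension $A/k^\times$ of $\kras$, and one wants to know what other extensions exist.

The non-zero elements of an extension $H$ of $\kras$ form a projective geometry. We normalize its dimension so that $\dim(A/k^\times)=\dim_kA$. The structure theorem of \cite{CC} (Theorem 3.8 and Corollary 3.10), which rests on work of H.~Karzel \cite{Karzel}, gives $H=A/k^\times$ when $H$ is commutative, has no zero divisors and has dimension $>3$. It gives the same conclusion for commutative hyperfields whose geometry is a Desarguesian plane. For hyperfields, commutativity can be dropped thanks to H.~W\"ahling \cite{W1}; see also \cite{W2} for near-algebras. All these results require that a product of two points be a point, and so they do not apply to $\ads$ itself. The closest earlier work we know in which some points are not invertible concerns groups carried by the complement of a single subspace, the slit incidence groups of \cite{KM,Pieper}.

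Our main result (Theorem \ref{main}) allows zero divisors, non-commutative products and infinite dimension. It states that {\em if $\dim H\geq4$, or if $H$ is a Desarguesian plane, then exactly one of the following holds:}\vspace{.05in}

$(i)$~{\em $H\simeq A/k^\times$ for a field $k$ and a $k$-algebra $A$, both unique up to isomorphism;}\vspace{.05in}

$(ii)$~{\em $H$ is one of two explicit hyperrings attached to a vector space over a non-commutative skew field.}\vspace{.05in}

The hyperrings in $(ii)$ are constructed in \S\ref{sectexc}. They are not quotients of rings, and one of the two is commutative. Thus the statement of \cite{CC} becomes false if one simply admits zero divisors, and $(ii)$ lists all the counterexamples. They contain non-zero elements of square zero, so every reduced extension of dimension $\geq4$ is a quotient. We also extend to non-commutative algebras the lifting theorem for morphisms, \cite[Theorem 3.13]{CC}.

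The proof, in \S\ref{sectdes}, cannot pass to a hyperfield of fractions, and it does not use the theory of incidence groups. We study instead the multiplications by the points of one line through $1$. Unless one of them has rank one, they force the coordinate field to be commutative, and they come from a pencil of linear maps. Comparing left and right multiplications then produces a bilinear product.

In \S\ref{sectlow} we treat lines and arbitrary planes. The extensions of dimension $3$ correspond exactly to translation planes, to planar near-fields, and to planes with an abelian group of one of five types. The first of these types is the case of hyperfields considered in \cite{CC}. In \S\ref{sectfin} we deduce the extension of \cite[Theorem 3.11]{CC} to all finite hyperrings. The list is explicit in the non-commutative case, and it shows that finite non-Desarguesian extensions of $\kras$ exist. We do not settle whether a finite {\em reduced} extension can be non-Desarguesian. This question includes the classical conjecture on abelian Singer groups recalled in \cite[Remark 3.12]{CC}.

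\section{Hyperrings over $\kras$ and the lines through the unit}

Throughout, $H$ is a hyperring as in \cite[Definition 2.1]{CC} in which $1+1=\{0,1\}$. Thus $(H,+)$ is a canonical hypergroup, $(H,\cdot)$ is a monoid, possibly non-commutative, with absorbing element $0\neq 1$, and both distributive laws hold as equalities of sets. Fields are commutative, algebras are associative and unital, and homomorphisms of hyperrings preserve $0$ and $1$.

We call the non-zero elements of $H$ {\em points}. By the theorem of Prenowitz and Lyndon (\cite[Proposition 3.1]{CC}), they form a projective geometry with at least four points on each line. The sum of two distinct points is the set of the other points on their line, and $x+x=\{0,x\}$. Conversely these rules turn any such geometry into a canonical hypergroup. We include $0$ in all subspaces, write $\sg X$ for the span of $X$, and let $\dim$ be the cardinality of a basis. Lines have dimension $2$ and planes have dimension $3$.

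A map $f:H\to H$ is {\em strict} if $f(0)=0$ and $f(x+y)=f(x)+f(y)$. Then $f\sg X=\sg{fX}$, and inverse images of subspaces are subspaces. Moreover $f$ maps any complement of its kernel isomorphically onto $fH$, so the {\em rank} $\dim fH$ is the codimension of the kernel. Distributivity says that the maps
$$
L_x(y)=xy,\qquad R_x(y)=yx
$$
are strict. Collineations are strict. The strict maps of rank one are those which send a hyperplane to $0$ and its complement to a single point. In a plane, a strict map of rank two amounts to a point $n$, its kernel, and an arbitrary bijection from the set of lines through $n$ to the set of points of a line.

Fix a line $\ell$ through $1$. For any point $y$, the set $\ell y$ is the subspace $\sg{xy,x'y}$, where $x,x'$ are any two distinct points of $\ell$. It contains $y$. In particular
\begin{equation}\label{two}
H=\sg{xH,x'H}.
\end{equation}
We call $y$ {\em regular} if $\dim\ell y=2$, in which case $x\mapsto xy$ is a bijection $\ell\to\ell y$. Otherwise $y$ is {\em singular}: exactly one point of $\ell$ annihilates it, and the others fix it.

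More generally, let $W$ be a subspace with $\ell W\subset W$. For a point $x\in\ell$ put $N_x=\{y\mid xy\in W\}$. These are subspaces, and $N_x\cap N_{x'}=W$ for $x\neq x'$. A point is {\em $W$-regular} if it lies in no $N_x$, that is, if it is regular and $\ell y\cap W=0$.

\begin{lem}\label{regular}
$(1)$ A line with three points which are not $W$-regular lies in some $N_x$.

$(2)$ Assume that $xH\not\subset W$ for every point $x\in\ell$. Then $W$-regular points exist, and a line through one of them has at most two points which are not $W$-regular. Hence each such line, and $H$ itself, is spanned by $W$-regular points.
\end{lem}

\proof $(1)$ Let $y_i\in N_{x_i}$, $i=1,2,3$, be distinct collinear points. It suffices to show that two of them lie in a common $N_x$. If not, the $x_i$ are distinct and $y_2\notin W$. So $x_2\neq1$, and $x_1y_2\in\sg{y_2,x_2y_2}\subset\sg{y_2,W}$. Then
$$
y_3\in\sg{x_1y_3,x_3y_3}\subset\sg{x_1y_1,x_1y_2,W}\subset\sg{y_2,W}\subset N_{x_2},
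$$
a contradiction.

$(2)$ Suppose that no point is $W$-regular. A point $y\notin W$ then lies in a unique $N_x$, and by $(1)$ so does every line through $y$. This gives $xH\subset W$, which is excluded. The other assertions follow from $(1)$, since lines have at least four points.\endproof

We say that $\ell$ is {\em degenerate} if it contains a point $p$ such that $L_p$ has rank one, which means that $pH=\sg p$. If $\ell$ is not degenerate, the hypothesis of Lemma \ref{regular}$(2)$ holds whenever $\dim W\leq1$. On a degenerate line the multiplication is forced by the geometry.

\begin{lem}\label{rigid}
Assume $\dim H\geq3$. Let $p$ be a point with $pH=\sg p$, let $J=\ker L_p$, and let $x\neq p$ be a point of $\ell=\sg{1,p}$. Then $L_x$ is the only strict map $f$ such that
$$
f(1)=x,\qquad f(y)=y\quad\forall y\in J,\qquad f(y)\in\sg{y,p}\quad\forall y\in H.
$$
It is injective unless $x\in J$.
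\end{lem}

\proof The map $L_x$ has these properties, since $xy\in\sg{y,py}$ and the points of $J$ are singular points annihilated by $p$. Let $f$ be any map as in the statement. Suppose that $f(w)$ is known and is not in $\sg p$, for some $w\notin J\cup\sg p$. Let $y\notin J\cup\sg{w,p}$, and let $j$ be the point of $\sg{w,y}\cap J$. Then $f(y)\in f(w)+j$. So $f(y)$ is the common point of the distinct lines $\sg{f(w),j}$ and $\sg{y,p}$. It is not $p$, because $f(w),j,p$ are independent.

Starting from $w=1$, this determines $f$ outside $J\cup\ell$. Starting again from a point outside $J\cup\ell$, it determines $f$ at all remaining points except $p$, when $p\notin J$. In that case let $j$ be the point of $\ell\cap J$. One has $f(p)\in\{0,p\}$ and $\sg{x,f(p)}=f(\ell)=\sg{x,j}$. Hence $f(p)=0$ if and only if $x=j$.\endproof

Finally we recall two classical theorems. If $\dim H\geq4$, or if $H$ is a Desarguesian plane, then $(H,+)\simeq V/D^\times$ for a right vector space $V$ over a skew field $D\neq\F_2$ (Veblen--Young). We then call $H$ {\em Desarguesian}. We write $[v]$ for the class of $v\in V$, and $[S]$ for the map induced by a semi-linear map $S$. The second theorem is the fundamental theorem of projective geometry (\cite[Theorem 5.4.1]{FF}, cf.\ \cite[\S3.2]{CC}). It says that a map $f:V/D^\times\to V'/D'^\times$ with $f(0)=0$ and $f(x+y)\subset f(x)+f(y)$, whose range is not contained in a line, is induced by a semi-linear map, unique up to a scalar. In particular the geometry determines $D$. When $D=\F_3$, {\em every} strict map is induced by a linear map, since ${\rm PGL}_2(\F_3)$ induces all permutations of a line.

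\section{Exceptional hyperrings}\label{sectexc}

In this section $\dim H\geq3$.

\begin{defn}
The hyperring $H$ is exceptional if it has hyperplanes $I$ and $J$ such that $IJ=0$.
\end{defn}

The name is borrowed from the analogous class of algebras \cite{Voight}. In an exceptional hyperring $1\notin I\cup J$, and each point $p\in I$ satisfies $pH=\sg p$ and $\ker L_p=J$. Every line through $1$ meets $I$. So by Lemma \ref{rigid} {\em the product is determined by the geometry and the triple $(1,I,J)$}.

\begin{lem}\label{excrit}
Assume that every line through $1$ contains a point $p$ with $pH=\sg p$ and a point $q$ with $Hq=\sg q$. Then $H$ is exceptional.
\end{lem}

\proof Let $I=\{p\mid pH=\sg p\}$ and $J=\{q\mid Hq=\sg q\}$. By \eqref{two} and its mirror image, each line through $1$ has exactly one point in $I$ and one in $J$. For distinct points $p\in I$ and $q\in J$ one has $pq\in\sg p\cap\sg q=0$. The hyperplane $\ker L_p$ also has exactly one point on each line through $1$. Therefore it agrees with $J$ outside $\sg{1,p}$.

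If $p'$ is another point of $I$, it follows that all points of $\ker L_p$, with at most two exceptions, lie in $\ker L_{p'}$. These points span $\ker L_p$, so the two kernels are equal. Since the lines $\sg{1,p}$ and $\sg{1,p'}$ meet only in $1$, both kernels equal $J$. Thus $J$ is a hyperplane and $IJ=0$. By symmetry $I$ is a hyperplane.\endproof

The proof also shows that $I$ and $J$ are determined by $H$. In particular $I=J$ if $H$ is commutative.

\begin{prop}\label{exc}
Let $V$ be a right vector space of dimension $\geq3$ over a skew field $D\neq\F_2$. Let $e\in V$, and let $a,b$ be linear forms with $a(e)=b(e)=1$. The rule
$$
[v][w]=\begin{cases}
[\,v\,a(v)^{-1}+w\,b(w)^{-1}-e\,]&\text{if } a(v)\neq0,\ b(w)\neq0,\\
[v]&\text{if } a(v)=0,\ b(w)\neq0,\\
[w]&\text{if } a(v)\neq0,\ b(w)=0,\\
0&\text{if } a(v)=b(w)=0
\end{cases}
$$
makes $V/D^\times$ an exceptional hyperring with identity $[e]$. Up to isomorphism this gives two hyperrings: a commutative one $E_0(V)$ for $a=b$, and a non-commutative one $E_1(V)$ for $a\neq b$. They are the only exceptional hyperrings with geometry $V/D^\times$.
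\end{prop}

\proof The class $[e]$ is an identity. Each element of $V/D^\times$ has the form $x=[e\epsilon+u]$, with $\epsilon\in\{0,1\}$ and $u\in\ker a$, and $L_x$ is induced by the linear map
\begin{equation}\label{lin}
w\mapsto w\epsilon+u\,b(w).
\end{equation}
So $L_x$ is strict. Exchanging $a$ and $b$ shows that $R_x$ is strict. The composite of the maps \eqref{lin} with parameters $(\epsilon,u)$ and $(\epsilon',u')$ is the one with parameters $(\epsilon\epsilon',\,u\epsilon'+u'\epsilon+u\,b(u'))$. Thus $L_xL_y=L_z$ for some $z$, and evaluation at $[e]$ gives $z=xy$. This proves associativity.

One has $IJ=0$ for $I=\ker a$ and $J=\ker b$. Every triple $(1,I,J)$ with $1\notin I\cup J$ arises in this way, so there is no other exceptional structure. The rule is symmetric when $a=b$, and $I\neq J$ when $a\neq b$. Finally ${\rm GL}(V)$ has just these two orbits on the triples $(e,a,b)$.\endproof

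\begin{prop}\label{notquot}
Let $R$ be a ring and $G\subset R^\times$ a subgroup such that the product of classes $yG$ is well defined, that is, $Gy\subset yG$ for all $y\in R$. If $R/G$ is an extension of $\kras$ of dimension $\geq2$, then $G\cup\{0\}$ is a subfield of the center of $R$. Consequently, if $D$ is not commutative, neither $E_0(V)$ nor $E_1(V)$ has the form $R/G$.
\end{prop}

\proof As in \cite[Proposition 2.7]{CC}, the equality $G+G=G\cup\{0\}$ shows that $k=G\cup\{0\}$ is a skew field. The geometry of $R/G$ is that of the right $k$-vector space $R$. For $g\in G$ and $y\neq0$ write $gy=y\,c(y)$ with $c(y)\in k$. If $y,y'$ are independent, then $c(y)=c(y+y')=c(y')$. So $c$ is constant, equal to $c(1)=g$, and $g$ is central. The last assertion follows because the geometry determines $D$.\endproof

The units of $E_0(V)$ form the translation group of an affine space over $D$, a familiar incidence group. This group is abelian whatever $D$ is, which is why a commutative hyperring can have a non-commutative coordinate field.

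\section{Desarguesian extensions of $\kras$}\label{sectdes}

\subsection{Linearity along a line}

Let $H=V/D^\times$ be Desarguesian, so that $\dim V\geq3$, and write $1=[e]$. We fix a line $\ell$ through $1$.

\begin{lem}\label{comm}
Assume that $\ell$ is not degenerate. Then $D$ is commutative. Moreover $L_x$ is induced by a linear map for at least one point $x\neq1$ of $\ell$, and for every $x\in\ell$ such that $L_x$ is injective.
\end{lem}

\proof {\em First case: there is a singular point.} Choose points $x_1\in\ell$ and $n=[\nu]$ with $x_1n=0$, taking $L_{x_1}$ of rank two if this is possible. At most two other points $x\in\ell$ have $L_x$ of rank two. Indeed, each of them annihilates some point, which is fixed by $x_1$ and so lies on the line $x_1H$. Three of them would contradict Lemma \ref{regular}$(1)$ for $W=0$.

Call a point $x\neq1,x_1$ of $\ell$ {\em good} if $L_x=[T_x]$ for a semi-linear map $T_x$. At most two of these $|D|-1$ points are not good, and all are good if $D=\F_3$. So good points exist. They include every $x\neq1$ with $L_x$ injective.

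Let $x$ be good. Normalize $T_x$ by $T_x\nu=\nu$, and let $\sigma$ be the associated endomorphism of $D$. Let $[y]$ be $\sg n$-regular and write $x_1[y]=[z]$. The vectors $y,z,\nu$ are independent, and $T_xy=y\alpha+z\beta$ with $\alpha,\beta\neq0$. For $d\in D$ one has $x_1[y+\nu d]=[z]$. Hence the vector
$$
T_x(y+\nu d)=y\alpha+z\beta+\nu\sigma(d)
$$
lies in the span of $y+\nu d$ and $z$. This gives $\sigma(d)=d\alpha$, so $\alpha=1$ and $T_x$ is linear. Moreover $U_x=T_x-1$ satisfies
\begin{equation}\label{U}
[U_xy]=x_1[y]\quad\text{for every $\sg n$-regular point }[y].
\end{equation}

If $D$ is finite, it is commutative by Wedderburn's theorem. Let $D$ be infinite, and fix a good point $x$. The $\sg n$-regular points span $H$ and $L_{x_1}$ has rank $\geq2$. So there are two such points $[y],[y']$ with $U_xy$ and $U_xy'$ independent. For any good $x'$, write $U_{x'}y=(U_xy)t$ and $U_{x'}y'=(U_xy')t'$. Applying \eqref{U} to $[y+y'd]$ gives $t'd=dt$ for all but at most two $d\in D$. An additive subgroup of $D$ with finite complement is $D$ itself. Hence $t=t'$ is central. Now $x'[y]=[y+(U_xy)t]$, and $x'\mapsto x'[y]$ is a bijection $\ell\to\ell[y]$. So $t$ takes all but finitely many values, and $D$ equals its center.\vspace{.05in}

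{\em Second case: there is no singular point.} Then $L_x$ is injective for every point $x\in\ell$, and so it is induced by a semi-linear map. Fix $x\neq1$ and write $L_x=[T]$ with $T$ $\sigma$-semi-linear. We can choose $y,z\in V$ such that\vspace{.05in}

$(a)$ $z=Ty$ and $y,z,Tz$ are independent, or\vspace{.05in}

$(b)$ $y,Ty,z,Tz$ are independent.\vspace{.05in}

\noindent Indeed, if $(a)$ is impossible then every line $\ell[y]$ is stable under $L_x$. Two distinct such lines have no common point, since it would be singular. This gives $(b)$.

For $\alpha\in D^\times$ let $x'\in\ell$ be the point with $x'[y]=[y\alpha+Ty]$. Every point of $\ell$ other than $1$ and $x$ is obtained in this way. Write $L_{x'}=[S]$, with $S$ $\tau$-semi-linear and
$$
Sy=y\alpha+Ty,\qquad Sz=z\lambda+(Tz)\mu,\qquad\lambda,\mu\neq0.
$$
For each $d\in D$ there are $r,s\in D$ with $S(yd+z)=(yd+z)r+T(yd+z)s$. Put $\varphi(d)=\tau(d)-\sigma(d)\mu$. Comparing coefficients gives $s=\mu$, $\alpha\tau(d)=dr$ and $r=\lambda+\varphi(d)$; in case $(b)$ it gives separately $r=\lambda$ and $\varphi(d)=0$. In both cases
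\begin{equation}\label{fe}
\alpha\tau(d)=d\lambda+d\varphi(d)\qquad\forall d\in D.
\end{equation}
Thus both $\varphi$ and $d\mapsto d\varphi(d)$ are additive, so $d\varphi(d')+d'\varphi(d)=0$. With $c=\varphi(1)$, this yields $\varphi(d)=-dc$ and $(dd'+d'd)c=0$.

Suppose $c\neq0$. Then $D$ is commutative of characteristic two, and \eqref{fe} reads $\alpha\tau(d)+\lambda d+cd^2=0$. The characters $d\mapsto d$ and $d\mapsto d^2$ of $D^\times$ are distinct, as $D\neq\F_2$, so one of them differs from $\tau$. This contradicts the linear independence of characters. Hence $\varphi=0$. It follows that $\mu=1$, $\tau=\sigma$, $\lambda=\alpha$, and $\alpha\sigma(d)=d\alpha$. Taking $\alpha=1$ shows that $T$ and all the maps $S$ are linear. Letting $\alpha$ vary shows that $D$ is commutative.\endproof

Case $(b)$ is a form of the classical argument which derives the theorem of Pappus from a doubly ruled quadric. The next lemma belongs to the theory of locally linearly dependent operators (cf.\ \cite{SP}). We include a proof which covers $\F_3$.

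\begin{lem}\label{reflex}
Let $V$ be a vector space of dimension $\geq3$ over a field $k\neq\F_2$. Let $S,T$ be endomorphisms of $V$ such that $Sw\in kw+kTw$ for all $w$. If $T-c$ has rank $\geq2$ for all $c\in k$, then $S\in k+kT$.
\end{lem}

\proof Choose $y$ with $y,Ty$ independent. Subtracting an element of $k+kT$, we may assume $Sy=0$, and we show that $S=0$. For each $w$, the polynomial $d\mapsto Sw\wedge(w+dy)\wedge(Tw+dTy)$ has degree $\leq2$ and vanishes on $k$, so it is zero. Its quadratic term shows that $Sw=\alpha(w)y+\beta(w)Ty$ for linear forms $\alpha,\beta$. If $\pi$ denotes the projection of $V$ on $V/(ky+kTy)$, its linear term then gives
\begin{equation}\label{ab}
\alpha(w)\,\pi w+\beta(w)\,\pi Tw=0\qquad\forall w\in V.
\end{equation}

Suppose that $\alpha,\beta$ are independent. The set $\ker\beta\setminus\ker\alpha$ spans $\ker\beta$, and $\pi$ vanishes on it. So $\pi w=\beta(w)u$ for some $u\neq0$. By \eqref{ab}, $\pi Tw=-\alpha(w)u$ outside $\ker\beta$, hence everywhere. As $\ker\beta=ky+kTy$ and $\alpha(y)=0$, one has $\alpha(Ty)\neq0$. Therefore $y,Ty,T^2y$ are independent, and $S(Ty)=\alpha(Ty)y$ is not in $kTy+kT^2y$. This is a contradiction.

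Suppose that $S$ has rank one, with range $ku$. Then $u\wedge w\wedge Tw=0$ for $w\notin\ker S$. Applying this to $w_0+dw$, with $w_0\notin\ker S$ and $w\in\ker S$, and taking the quadratic term, we obtain it for all $w$. So $Tw\in kw+ku$ whenever $w\notin ku$. On a complement $C$ of $ku$, the map $T$ is therefore a scalar $c$ modulo $u$. Using the vectors $w+u$ we find $(T-c)u\in kw+ku$ for all $w\neq0$ in $C$. Since $\dim C\geq2$, the range of $T-c$ lies in $ku$, again a contradiction.\endproof

\begin{prop}\label{pencil}
Assume that $D=k$ is commutative. Then there is a two-dimensional space $\cT$ of endomorphisms of $V$, containing the identity, such that $\ell=\{[Se]\mid S\in\cT\}$ and $L_{[Se]}=[S]$ for all $S\in\cT$.
\end{prop}

\proof Suppose first that $\ell$ contains a point $p=[u]$ with $L_p$ of rank one. Let $b$ be the linear form with kernel $\ker L_p$ and $b(e)=1$. By Lemma \ref{rigid}, the span of the identity and of $w\mapsto b(w)u$ has the required properties.

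Now let $\ell$ be non-degenerate. By Lemma \ref{comm} there is a linear $T$ with $\ell[w]=\sg{[w],[Tw]}$ for all $w$. Put $\cT=k+kT$. If the range of some $T-c$ had dimension $\leq1$, it would define a subspace $W$ with $\ell W\subset W$ and without $W$-regular points, contrary to Lemma \ref{regular}. So Lemma \ref{reflex} applies to $T$.

We claim that for each point $x\in\ell$ there is $S_x\neq0$ in $\cT$ such that
\begin{equation}\label{almost}
xy=[S_x](y)\quad\text{for every point $y$ with }\ell y\neq xH.
\end{equation}
If $L_x$ is injective, this follows from Lemmas \ref{comm} and \ref{reflex}. Otherwise $x$ annihilates a point $n=[\nu]$. Then $T\nu=c\nu$ for some $c$, and we put $S_x=T-c$. If $[w]$ is $\sg n$-regular, the vectors $w,Tw,\nu$ are independent, and the point $x[w]=x[w+\nu]$ is represented in
$$
(kw+kTw)\cap\bigl(k(w+\nu)+k(Tw+c\nu)\bigr)=k\,S_xw.
$$
So $L_x$ and $[S_x]$ agree at all $\sg n$-regular points. Let $y$ be a point with $\ell y\neq xH$. As $\dim xH\geq2$, there is a $\sg n$-regular point $z$ with $xz\notin\ell y$. The line $\sg{z,y}$ is spanned by $\sg n$-regular points, so $\sg{xz,xy}=\sg{xz,[S_x](y)}$. Intersecting with $\ell y$ proves \eqref{almost}.

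It remains to treat a point $y$ with $\ell y=xH$. Then $y$ is regular, and $L_x$ annihilates a point $n$ as above. For every other point $x'\in\ell$ one has $x'H\neq\ell y$ by \eqref{two}, so $[S_{x'}](y)=x'y$. Also $[S_{x'}](n)=x'n=n$, so $S_{x'}$ is not proportional to $S_x$. Hence $[S_x](y)$ is a point of $\ell y$ different from all the $x'y$, and it must be $xy$. Thus $L_x=[S_x]$ for every point $x\in\ell$. Evaluation at $1$ gives $x=[S_xe]$, and $S\mapsto Se$ is injective on $\cT$ because $1$ is regular.\endproof

\subsection{Lifting morphisms}

We shall use twice the following observation on vectors over a field $k$.

\begin{lem}\label{shift}
If $u,w$ are independent, $[u]=[u']$ and $[u+w]=[u'+w]$, then $u=u'$. If $w\neq0$ and $[u+\lambda w]=[u'+\lambda w]$ for all $\lambda\in k$, then $u=u'$.
\end{lem}

\proof For the first statement write $u'=cu$ and compare coefficients. For the second, it remains to treat the case $u=-\lambda w$, and then $u'+\lambda w=0$.\endproof

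For commutative algebras, the next result is Theorem 3.13 of \cite{CC}.

\begin{prop}\label{lift}
Let $A,A'$ be algebras over fields $k,k'\neq\F_2$. A homomorphism of hyperrings $\rho:A/k^\times\to A'/k'^\times$ whose range is not contained in a line is induced by a unique ring homomorphism $f:A\to A'$, and $f(k)\subset k'$.
\end{prop}

\proof There is a unique semi-linear $f$ inducing $\rho$ with $f(1)=1$. A ring homomorphism inducing $\rho$ maps $k$ into $k'$, so it is semi-linear and equals $f$. We must show that the biadditive map $B(u,w)=f(uw)-f(u)f(w)$ vanishes. The multiplicativity of $\rho$, applied to $(u,w)$ and $(u+1,w)$, gives
$$
[f(uw)]=[f(u)f(w)],\qquad[f(uw)+f(w)]=[f(u)f(w)+f(w)].
$$
If $f(u)f(w)\notin k'f(w)$, then $B(u,w)=0$ by Lemma \ref{shift}. Otherwise both terms of $B(u,w)$ lie in $k'f(w)$. So $B(u,w)\in k'f(w)$ in all cases, and by symmetry $B(u,w)\in k'f(u)$. Hence $B(u,w)=0$, unless $f(u)$ and $f(w)$ are non-zero and proportional. In that case choose $w'$ with $f(w')\notin k'f(u)$. Then $B(u,w)=B(u,w+w')-B(u,w')=0$.\endproof

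\subsection{The structure theorem}

\begin{thm}\label{main}
Let $H$ be a hyperring extension of $\kras$. Assume that $\dim H\geq4$, or that the geometry of $H$ is a Desarguesian plane. Then exactly one of the following holds.\vspace{.05in}

$(1)$ $H\simeq A/k^\times$ for an algebra $A$ over a field $k\neq\F_2$. The pair $(A,k)$ is unique up to isomorphism, and $A$ is commutative if and only if $H$ is.\vspace{.05in}

$(2)$ $H\simeq E_0(V)$ or $H\simeq E_1(V)$ for a vector space $V$ over a non-commutative skew field. Then $H$ is not the quotient of any ring by a group of units.
\end{thm}

\proof Write $H=V/D^\times$ and $1=[e]$. Suppose that $D$ is not commutative. By Lemma \ref{comm}, every line through $1$ is degenerate, both for $H$ and for its opposite. By Lemma \ref{excrit}, $H$ is exceptional, and Propositions \ref{exc} and \ref{notquot} give $(2)$.

Suppose that $D=k$ is commutative. Choose a space $\cT$ as in Proposition \ref{pencil} for each line through $1$. This assigns to every $v\in V$ a linear map $\tilde L_v$ such that
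$$
[\tilde L_v]=L_{[v]},\qquad\tilde L_ve=v,\qquad\tilde L_{v+\lambda e}=\tilde L_v+\lambda\quad\forall\lambda\in k.
$$
The opposite hyperring gives in the same way linear maps $\tilde R_w$, with $[\tilde R_w]=R_{[w]}$ and $\tilde R_we=w$. For all $\lambda\in k$,
$$
[\tilde L_vw+\lambda w]=[v+\lambda e][w]=[\tilde R_wv+\lambda w].
$$
By Lemma \ref{shift}, $\tilde L_vw=\tilde R_wv$; both sides vanish if $w=0$. Call this vector $vw$. The product so defined is bilinear, has identity $e$, and induces the product of $H$.

The associativity of $H$, applied to $[u+\lambda e]$, $[v]$ and $[w]$, gives
$$
[(uv)w+\lambda\,vw]=[u(vw)+\lambda\,vw]\qquad\forall\lambda\in k.
$$
If $vw\neq0$, Lemma \ref{shift} shows that $(uv)w=u(vw)$. If $vw=0$, both vectors are zero. Thus $V$ is a $k$-algebra $A$, and $H=A/k^\times$. Uniqueness follows from Proposition \ref{lift}. If $H$ is commutative, the identity of $H$ lifts to a homomorphism $A\to A^{\rm op}$. This lift is the identity of $V$, by the uniqueness in the fundamental theorem, so $A$ is commutative.\endproof

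Recall that $H$ is {\em reduced} if $x^2=0$ implies $x=0$.

\begin{cor}
Let $H$ be as in Theorem \ref{main}. If $H$ is reduced, or if $1,x,x^2$ are independent for some $x\in H$, then $H\simeq A/k^\times$. In particular, for a global field $\K$, the hyperrings which contain $\ads$ as a sub-hyperring are exactly the quotients $A/\K^\times$, where $A$ is a $\K$-algebra containing $\A_\K$.
\end{cor}

\proof In an exceptional hyperring the points of $I\cap J$ have square zero, and $x^2\in\sg{1,x}$ for all $x$ by Lemma \ref{rigid}. This proves the first statement. It applies to any $H\supset\ads$, since there are ad\`eles transcendental over $\K$. The sub-hyperring $\ads$ of $A/k^\times$ is then $B/k^\times$ for a subalgebra $B$, and $(B,k)\simeq(\A_\K,\K)$ by uniqueness.\endproof

\begin{rem}{\rm The associativity of $H$ served only to prove that of $A$. So a distributive product with identity on a Desarguesian geometry is always either induced by a bilinear map over a field, or given by Proposition \ref{exc}.}\end{rem}

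\section{Extensions of dimension two and three}\label{sectlow}

When $\dim H$ is finite, a strict map is injective if and only if it is surjective. Moreover $xy=1$ implies that $L_x$ is surjective and $R_x$ is injective. Hence $x$ is a unit as soon as $L_x$ or $R_x$ is injective, or as soon as $1\in xH$.

The commutative case of the following proposition is stated in \cite[Remark 3.7]{CC}, whose notation we keep.

\begin{prop}\label{line}
The extensions of $\kras$ of dimension $2$ are the hyperrings $\kras[G]^{(j)}$, where $j\in\{0,1,2\}$ and $G$ is any group with at least $4-j$ elements. The points of $\kras[G]^{(j)}$ form a single line. They are the elements of $G$ and $j$ further points, each fixed by $G$ on both sides. For $j=1$ the further point has square zero. For $j=2$ the further points are idempotents whose products in both orders are zero.
\end{prop}

\proof If a point $x$ is not a unit, then $xH=Hx=\sg x$, and $\ker L_x$ has exactly one point, which is not a unit. Two distinct points which are not units have product zero. So there are at most two of them, and the multiplication is as stated. Conversely, in these monoids the multiplication by a point either permutes the points or is a strict map of rank one.\endproof

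An extension of dimension $3$ is called {\em monogenic} if it has a basis $1,x,x^2$. The next result extends to hyperrings a commutativity property of two-sided incidence groups (cf.\ \cite{EK,Karzel}).

\begin{prop}\label{dicho}
An extension $H$ of dimension $3$ is either exceptional or monogenic, and not both. If it is monogenic, it is commutative.
\end{prop}

\proof We have seen that $x^2\in\sg{1,x}$ in an exceptional hyperring. Conversely, suppose that $H$ is not monogenic. Then each line $\ell$ through $1$ satisfies $\ell\ell\subset\ell$. Any two lines meet, so there is no $W$-regular point for $W=\ell$. By Lemma \ref{regular}, $pH\subset\ell$ for some point $p\in\ell$. As $p$ is not a unit, $1\notin pH$, and so $pH=\sg p$. The same holds on the other side, and Lemma \ref{excrit} shows that $H$ is exceptional.

Now let $1,x,x^2$ be a basis, and put $\ell=\sg{1,x}$ and $C=\ell\ell$. The set $C$ spans $H$, so $1,u,u^2$ is a basis for every point $u\neq1$ of $\ell$. Hence $u\ell=\ell u$ is a line for every point $u\in\ell$. For distinct points $u,v\in\ell$, the lines $u\ell$ and $v\ell$ span $H$. Both $uv$ and $vu$ are points common to them, so $uv=vu$. Since $L_u$ is injective on $\ell$, no three of the lines $u\ell$ are concurrent. There are at least four of them, so every line of $H$ contains two points of $C$.

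A strict map $f$ of a plane satisfies $\sg{f(y)}=\bigcap_{m\ni y}f(m)$, where $m$ runs through the lines on the point $y$. To see this, take $m=\sg{y,n}$ if $\ker f$ contains a point $n\neq y$, and any two lines on $y$ otherwise. Therefore $f$ is determined by its restriction to $C$. The elements of $C$ commute with one another, so $L_c=R_c$ for $c\in C$. Then for any $y$ the maps $L_y$ and $R_y$ agree on $C$, and so they are equal.\endproof

In the rest of this section, planes have at least four points on each line. We use the following standard facts (\cite[\S3.1]{Dem}). A collineation $g\neq1$ has a center if and only if it has an axis. Its fixed points are then the center and the points of the axis, and dually for lines. A {\em translation plane} with axis $I$ is a plane in which the elations with axis $I$ are transitive on the points outside $I$. They then form a simply transitive abelian group.

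\subsection{Exceptional planes}

The affine groups $\{s\mapsto ms+c\mid m\neq0\}$ of {\em planar near-fields} $F$ are exactly the sharply $2$-transitive groups in which the identity and the elements without fixed point form a transitive subgroup (\cite[\S20.7]{Hallbook}, \cite{W3}). Let $G$ be this group. The plane over $F$ is the completion of the affine plane $F\times F$. Its lines are the graphs of the elements of $G$, the horizontal lines $h_t=F\times\{t\}$, the vertical lines $v_s=\{s\}\times F$, and the line at infinity $o$. It is Desarguesian exactly when $F$ is a skew field.

For $F\neq\F_2$, let $E(F)$ be the set of these lines together with $0$, with the addition of the dual plane. We view its elements as partial maps of $F\cup\{\infty\}$:\vspace{.05in}

$\bullet$ $g\in G$ is extended by $g(\infty)=\infty$, and $0$ is the empty map;

$\bullet$ $h_t$ and $o$ have domain $F$, and constant values $t$ and $\infty$ respectively;

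$\bullet$ $v_s$ has domain $(F\cup\{\infty\})\setminus\{s\}$ and constant value $\infty$.\vspace{.05in}

\noindent This set is closed under composition, which we take as the product.

\begin{thm}\label{excplane}
The exceptional hyperrings of dimension $3$ are the following.\vspace{.05in}

$(1)$ For $I=J$: the commutative hyperrings $G\cup I$, where $G$ is the translation group of a translation plane with axis $I$, identified with the set of affine points, and $gp=pg=p$, $pq=0$ for $g\in G$ and $p,q\in I$.\vspace{.05in}

$(2)$ For $I\neq J$: the non-commutative hyperrings $E(F)$, where $F\neq\F_2$ is a planar near-field.
\end{thm}

\proof In $(1)$, the multiplication by a point is a translation or a strict map of rank one with kernel $I$. So one has an exceptional hyperring. In $(2)$, let $I$ be the line formed by $o$ and the $h_t$, and $J$ the line formed by $o$ and the $v_s$. The maps $L_g$ and $R_g$ are the collineations induced by $(s,t)\mapsto(s,gt)$ and $(s,t)\mapsto(g^{-1}s,t)$. The maps $L_{h_t},L_o$ have rank one and kernel $J$, and the maps $R_{v_s},R_o$ have rank one and kernel $I$. Finally
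$$
v_sg=v_{g^{-1}s},\quad v_sv_t=v_t,\quad v_so=o,\quad v_sh_s=0,\quad v_sh_t=o\ \ (t\neq s),
$$
so $L_{v_s}$ is the projection from $h_s$ onto $J$. Likewise $R_{h_t}$ is the projection from $v_t$ onto $I$. All these maps are strict, so $E(F)$ is a hyperring with $IJ=0$.

Conversely let $H$ be exceptional. It suffices to identify its geometry and the triple $(1,I,J)$. By Lemma \ref{rigid}, $G=H^\times$ is the complement of $I\cup J$. For $g\neq1$ in $G$, the collineation $L_g$ has axis $J$, and its center is the point of $\sg{1,g}\cap I$. If $I=J$, these are elations and we have a translation plane.

Let $I\neq J$, with common point $o$. Label the other points of $I$ and $J$ as $h_s$ and $v_s$, with $s$ in a set $F$, in such a way that $1,v_s,h_s$ are collinear. The group $G$ acts on $F$ by $gh_s=h_{gs}$. Since $L_g$ fixes $v_s$, the points $g,v_s,h_{gs}$ are collinear. So the units on the line $\sg{v_s,h_t}$ are those with $gs=t$. Two such lines with $s\neq s'$ and $t\neq t'$ meet in exactly one unit. Hence $G$ is sharply $2$-transitive.

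An element $g\neq1$ has no fixed point in $F$ exactly when it lies on $\sg{1,o}$. The units on $\sg{1,o}$ form the stabilizer $\Gamma$ of this line. The group $\Gamma$ is transitive, because $\sg{1,o}$ meets each $\sg{v_s,h_t}$ in a unit. Thus $F$ is a planar near-field with affine group $G$. The lines through $o$ other than $I$ and $J$ carry the cosets of $\Gamma$. So the geometry and the triple are those of $E(F)$.\endproof

\subsection{Monogenic planes}

A {\em configuration} in a plane consists of $r\leq3$ distinct points $n_i$ and $r$ distinct lines $M_i$ such that, for $i\neq j$, one has $n_i\in M_j$ and the common point of $M_i$ and $M_j$ is one of $n_1,\dots,n_r$. A point is {\em generic} if it is not an $n_i$ and lies on no $M_i$. Generic lines are defined dually. There are five types, all self-dual:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c}
type&$r$&configuration&generic points in order $q$\\ \hline
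(a)&$0$&empty&$q^2+q+1$\\
(b)&$1$&$n_1\in M_1$&$q^2$\\
(d)&$1$&$n_1\notin M_1$&$q^2-1$\\
(f)&$2$&$n_1\in M_1\cap M_2$, $M_1=\sg{n_1,n_2}$&$q(q-1)$\\
(g)&$3$&a triangle&$(q-1)^2$
\end{tabular}
\end{center}
The letters are those of the Dembowski--Piper classification of large quasiregular groups of finite planes \cite{DP}. For finite Desarguesian planes the corresponding groups are described in \cite{EM}. A line other than the $M_i$ has at most three non-generic points, so it contains a generic point. Dually, a point other than the $n_i$ lies on a generic line.

\begin{thm}\label{mono}
Let $1$ be a point of a plane, finite or infinite. The monogenic hyperring structures on this plane with identity $1$ correspond bijectively to the pairs formed by\vspace{.05in}

$\bullet$ a configuration for which $1$ is generic;

$\bullet$ an abelian group $G$ of collineations which fixes each $n_i$ and each $M_i$, and is simply transitive both on the generic points and on the generic lines.\vspace{.05in}

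\noindent Here $G=H^\times$, and the non-zero proper ideals of $H$ are the $M_i$ and their annihilators $\sg{n_i}$. The hyperring is reduced exactly in types {\rm(a), (d)} and {\rm(g)}.
\end{thm}

\proof Let $H$ be monogenic, and let $\ell=\sg{1,x}$ be as in the proof of Proposition \ref{dicho}. Let $x_i$ run through the points of $\ell$ which are not units. The ideals $M_i=x_iH=x_i\ell$ are distinct lines, and the annihilator of $x_i$ is an ideal $\sg{n_i}$ of dimension one. For $j\neq i$ the singular point $n_i$ is fixed by $x_j$, so $n_i\neq n_j$ and $n_i\in M_j$. No three of the $M_j$ are concurrent, so there are at most three indices.

An ideal of dimension two meets $\ell$ in some $x_i$, and hence equals $M_i$. An ideal of dimension one has an annihilator of dimension two, and hence is some $\sg{n_i}$. This applies to $M_i\cap M_j$, so we have a configuration. Its generic points are the points in no proper ideal, that is, the units.

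The line $\ell$ is generic, since each $L_{n_i}$ has rank one. Its stabilizer in $G=H^\times$ is trivial, since the lines $u\ell$, for $u$ a point of $\ell$, are distinct. Any generic line has a translate $m=\sg{1,y}$ through $1$. There is a point $u\in\ell$ with $uy\in\ell$, because either $L_y$ annihilates a point of $\ell$ or the line $y\ell$ meets $\ell$. Then $um\subset\ell$. If $u$ were some $x_i$, one would have $um\subset\ell\cap M_i$, and $m$ would contain $n_i$. So $u$ is a unit and $um=\ell$. Thus $G$ is simply transitive on the generic lines.

Conversely, let a configuration and a group $G$ be given. Let $\Lambda_i$ be the set of lines through $n_i$ other than the $M_j$, and $P_i$ the set of points of $M_i$ other than the $n_j$. By the remark preceding the theorem, $G$ is transitive on both sets. As $G$ is abelian, the stabilizer of any member of $\Lambda_i$ consists of the elements of $G$ with center $n_i$. The stabilizer of any member of $P_i$ consists of those with axis $M_i$.

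These two groups are equal. Indeed, let $g\neq1$ have center $n_i$. Its axis contains no generic point, so it is some $M_j$. If $j\neq i$, the fixed point $n_j$ must lie on the axis, and the fixed line $M_i$ must contain the center. Then $M_i$ and $M_j$ both contain $n_i$ and $n_j$, which is absurd. The reverse inclusion is dual.

For $z\in P_i$, the rule $g\sg{1,n_i}\mapsto g(z)$ is therefore a bijection $\Lambda_i\to P_i$. Extend it to a bijection from all lines through $n_i$ to all points of $M_i$, as follows. Send $M_j$, for $j\neq i$, to the point of $M_i\cap M_j$. If $n_i\in M_i$, send $M_i$ to the one remaining point. Let $L_z$ be the resulting strict map, with kernel $\sg{n_i}$ and range $M_i$. Inspection of types (f) and (g) shows that $L_z(n_j)=n_j$ for $j\neq i$. Let $L_{n_i}$ be the strict map with kernel $M_i$ and range $\sg{n_i}$. Put $L_{g(1)}=g$ for $g\in G$, and $L_0=0$. Then $L_y(1)=y$ for all $y$.

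All these maps commute with $G$, and $L_{g(z)}=gL_z$. So the maps $L_z$ with $z$ in the same $P_i$ commute. Let $i\neq j$, $z\in P_i$ and $z'\in P_j$. Both $L_zL_{z'}$ and $L_{z'}L_z$ have range $M_i\cap M_j$ and kernel $\sg{n_i,n_j}$, so they are equal. Furthermore
$$
L_zL_{n_j}=L_{n_j}L_z=L_{n_j},\qquad L_zL_{n_i}=L_{n_i}L_z=0,\qquad L_{n_i}L_{n_j}=0.
$$
Thus all the $L_y$ commute. Hence $yy'=L_yL_{y'}(1)$ is a commutative, associative and distributive product. A generic line through $1$ is not degenerate, so this hyperring is not exceptional, and it is monogenic by Proposition \ref{dicho}. Its units and ideals give back $G$ and the configuration.

In a monogenic hyperring with these data, the multiplication by $z\in P_i$ has kernel $\sg{n_i}$ and range $M_i$. It sends $g$ to $gz$, and $M_j$ into $M_i\cap M_j$. So it is the map $L_z$ just defined, and the same is clear for the $n_i$ and the units. This proves the bijection. Finally $z^2\neq0$ for $z\in P_i$, while $n_i^2=0$ if and only if $n_i\in M_i$.\endproof

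By Theorem \ref{main}, the Desarguesian monogenic hyperrings come from the algebras $k[X]/(P)$ with $\deg P=3$. The five types correspond to the five ways in which a cubic can factor. Type (a) has many infinite non-Desarguesian examples \cite{Hall,Thas}.

\section{Finite hyperrings over $\kras$}\label{sectfin}

Finite near-fields are planar, and they were classified by H.~Zassenhaus \cite{Za}: they are the Dickson near-fields, which include the finite fields, and seven others. We also use the recent theorem of J.~J.~Low and B.~Schmidt \cite[Theorem 1]{LS} that a projective plane of order $q$ with an abelian collineation group of order $q(q-1)$ is Desarguesian.

\begin{thm}\label{finite}
The finite hyperring extensions of $\kras$ are the following.\vspace{.05in}

$(1)$ The quotients $A/k^\times$, where $A$ is a finite algebra over a finite field $k\neq\F_2$.

$(2)$ The hyperrings $\kras[G]^{(j)}$ of Proposition \ref{line}, with $G$ finite.

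$(3)$ The hyperrings $E(F)$, where $F$ is a finite near-field which is not a field.

$(4)$ The hyperrings of finite non-Desarguesian translation planes.

$(5)$ The monogenic hyperrings of type {\rm(b)} on finite non-Desarguesian planes.

$(6)$ The monogenic hyperrings of types {\rm(a), (d), (g)} on finite non-Desarguesian planes, if there are any.\vspace{.05in}

\noindent Each of the cases $(1)$--$(5)$ occurs. A finite non-commutative extension belongs to $(1)$, $(2)$ or $(3)$. A finite reduced extension belongs to $(1)$, $(2)$ or $(6)$.
\end{thm}

\proof In dimension one $H=\kras=\F_3/\F_3^\times$, and in dimension two Proposition \ref{line} applies. If $H$ is Desarguesian, Theorem \ref{main} and Wedderburn's theorem give $(1)$. Otherwise $H$ is a non-Desarguesian plane, and we apply Proposition \ref{dicho} and Theorems \ref{excplane} and \ref{mono}. Type (f) is excluded by \cite{LS}. The hyperrings in $(4)$--$(6)$ are commutative, and those in $(3)$--$(5)$ are not reduced.

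The near-field of order $9$ which is not a field gives an example of $(3)$. Its plane is a translation plane and gives an example of $(4)$. Both hyperrings have $92$ elements. For $(5)$, take the affine plane $\F_{81}^2$ whose lines are the vertical lines and the translates of the graph of $X^{14}$. By \cite{CM}, its completion is a non-Desarguesian plane. The group $\F_{81}^2$ is simply transitive on the affine points and on the non-vertical affine lines, so Theorem \ref{mono} applies with type (b).\endproof

\begin{rem}{\rm We do not know whether case $(6)$ occurs. By Theorems \ref{mono} and \ref{finite}, the following two statements are equivalent:\vspace{.05in}

$\bullet$ every finite reduced extension of $\kras$ of dimension $\geq3$ is a quotient $A/k^\times$;

$\bullet$ every finite plane with an abelian group of type (a), (d) or (g) is Desarguesian.\vspace{.05in}

\noindent The second is a long-standing conjecture in finite geometry (cf.\ \cite[\S4]{EM}). Its part (a) is the case left open for hyperfields in \cite[Theorem 3.11]{CC}.}\end{rem}

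\end{document}
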